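\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\xhdr}[1]{{\vspace{2mm}\noindent\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}
\title{On Bounding the Ratio of Revenue to Welfare\\ by Holding a Referendum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why can a monopolist collect an $\Omega(1/\sqrt n)$ share of the surplus
of $n$ agents, even if she cannot serve one of them without serving the
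rest? Kleinberg and Yuan proved that she can, for arbitrary feasibility
constraints and suitably bounded independent values, by applying a
generalized Littlewood--Offord theorem to ironed virtual values. We give
a short proof that uses neither virtual values nor an anti-concentration
theorem. The seller holds a referendum with a random quota and charges
the pivotal supporters. The analysis is one variance computation, and it
improves the constant from $1/96$ to $1/4$. We also give a direct proof
of their companion bound for downward-closed constraints.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who builds a public project cannot keep anyone from using it.
She can therefore charge an agent only to the extent that the agent's
report decides whether the project is built. This suggests a way to
raise revenue: put the project to a vote, and make every voter as likely
as possible to be decisive. We show that doing so proves the main
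theorem of \citet{KY13} on the ratio of revenue to welfare.

The theorem concerns $n$ agents with independent private values and a
family $\feas\subseteq 2^{[n]}$ listing the sets of agents that can be
served together. Write $\Rev$ for the optimal expected revenue and
$\Wel$ for the expected welfare of the efficient allocation. For a
non-negative random variable $X$, let
\[
\rho(X)=\sup_{p\ge0}\; p\cdot\Pr(X>p)
\]
be the revenue obtainable by posting a price to a lone buyer of value
$X$.

\begin{definition}[\citealp{KY13}]
Let $c>0$. We call $X$ \emph{$c$-bounded} when $\E X\le c\rho(X)$, and
\emph{strongly $c$-bounded} when $X\le c\rho(X)$ almost surely.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $\feas=\{\emptyset,[n]\}$ is a public project and every value
is $c$-bounded, or
\item[(b)] $\feas$ is arbitrary and every value is strongly $c$-bounded.
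\end{enumerate}
Then $\Rev\ge \Wel/(4c\sqrt n)$.
\end{theorem}

This is Theorem~1.2 of \citet{KY13}, with $4$ in place of $96$. We also
reprove their Theorem~1.3, which concerns the hyper-regular
distributions defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:dc}
Suppose that $\feas$ is downward-closed and every value is hyper-regular
and $c$-bounded. Then $\Rev\ge\Wel/c$.
\end{theorem}

The original proof of Theorem~\ref{thm:main} analyzes the optimal
mechanism. Using the theory of \citet{Myerson}, it expresses revenue
through a sum of ironed virtual values. It then shows that this sum is
spread out, by way of deviations from medians, a coupling with random
signs, Sperner's theorem and an estimate of binomial coefficients.
Further arguments handle summands of different scales and non-zero
means.

We analyze a mechanism of our own choosing, in which each agent has one
vote whatever the scale of her value. What we then need to know is that
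the vote count is \emph{concentrated}: it usually lies in a window of
$O(\sqrt n)$ integers, so a quota drawn at random from the window makes
each voter decisive with probability $\Omega(1/\sqrt n)$. Chebyshev's
inequality is the only tool required. The complete proof is
Section~\ref{sec:gen}.

\xhdr{Related work.}
The closest work is \citep{KY13}, from which we take the statements and
the reduction of part~(b) to a public project
(Section~\ref{sec:strong}). One can shorten their argument by quoting
the $L^1$ inequality of \citet{MZ}, which extends Khintchine's
inequality to independent centered summands. That route still needs
ironed virtual values, and it leaves the anti-concentration step to the
quoted theorem. \citet{GNR} connect public-project revenue with
Khintchine's inequality and with Boolean functions, for values that are
uniform on two points. \citet{Mattner} finds sharp lower bounds on the
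mean absolute deviation of an i.i.d.\ sum by reducing the problem to the
concentration of binomial distributions.

The ingredients of our mechanism are familiar. Charging pivotal agents
goes back to \citet{Clarke}. The $1/\sqrt n$ scale of a voter's
influence goes back to \citet{Penrose} and is studied in general by
\citet{AS}. \citet{XX} analyze public-good mechanisms that compare a sum
of transformed bids with a threshold; their results are asymptotic and
use the Berry--Esseen theorem under moment conditions. Finding a heavy
atom by Chebyshev's inequality and the pigeonhole principle is folklore.
Our contribution is to observe that one random quota works for all
agents at once, whatever their distributions, and that this suffices for
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:dc} we follow \citet{DRY}, who introduced VCG with
lazy reserves and reduced its analysis to a one-buyer inequality, which
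they proved for monotone hazard rates. \citet{CR} use the same reduction
for strongly regular distributions. Hyper-regularity implies the
increasing generalized failure rate property of the pricing literature,
and inequality~\eqref{eq:tails} below is a standard consequence of that
property; see \citet{Lariviere}.

\section{Preliminaries}
\label{sec:prelims}

\xhdr{Environments and mechanisms.}
The values $v_1,\ldots,v_n$ are independent and non-negative. We put
$\rho_i=\rho(v_i)$, and for any vector $x$ we write
$x(S)=\sum_{i\in S}x_i$. Thus $\Wel=\E[\max_{S\in\feas}v(S)]$. Serving
nobody is always allowed, that is, $\emptyset\in\feas$.\footnote{The
proof in \citep{KY13} uses this convention too, and the theorem is false
without it. If $\feas=\{[n]\}$ and values are uniform on $[0,1]$, then
an agent who bids zero is still served, so no revenue can be raised.}
We call $\feas$ \emph{downward-closed} if it contains all subsets of its
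members.

A mechanism, possibly randomized, maps bids $b_1,\ldots,b_n\ge0$ to a
feasible set and to payments, never charging an agent more than her bid.
An agent's utility is her value if she is served, less her payment.
$\Rev$ is the supremum of the expected equilibrium revenue over all
mechanisms. In our mechanisms, once the other bids and the random
choices are fixed, an agent either has no effect on her own outcome and
pays nothing, or faces a take-it-or-leave-it price. Bidding truthfully
is therefore a dominant strategy, and it never yields negative utility.

\xhdr{Probability distributions.}
Theorem~\ref{thm:main} needs no densities or regularity; the following
notions are used only in Section~\ref{sec:dc}. If $X$ has density $f$
and tail $G(x)=\Pr(X>x)$, its hazard rate is $h=f/G$ and its virtual
value is $\phi(x)=x-1/h(x)$, read as $-\infty$ where $h(x)=0$. It is
\emph{hyper-regular} if $\phi(x)$ and $\phi(x)/x$ are both
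non-decreasing. Since $\phi(x)/x=1-1/(xh(x))$, this implies that
\begin{equation}\label{eq:igfr}
x\,h(x)\text{ is non-decreasing on }\{x>0: G(x)>0\}.
\end{equation}

\section{Warm-up: A referendum among identical voters}
\label{sec:warm}

Consider a public project with values uniform on $[0,1]$, and count each
bid above $1/2$ as a vote in favor. Fix an integer $t$. Build the
project if it receives more than $t$ votes, and charge a supporter $1/2$
if exactly $t$ of the other agents are supporters. The revenue is
$\frac n4\Pr(N=t)$, where $N$ is binomial with parameters $n-1$ and
$1/2$. By Chebyshev's inequality, $N$ lies within $\sqrt n$ of its mean
with probability at least $3/4$. That range contains at most $3\sqrt n$
integers, so $\Pr(N=t)\ge 1/(4\sqrt n)$ for some $t$. The revenue is
then at least $\sqrt n/16$, while the welfare is $n/2$.

When the agents are not identical, the number of other supporters has a
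different distribution for each agent, and the best $t$ may differ too.
But the means of these distributions differ by at most one. We can
therefore use one window for everybody and draw $t$ from it at random.

\section{General feasibility constraints}
\label{sec:gen}

\subsection{A quota that makes every voter pivotal}

\begin{lemma}\label{lem:quota}
Let $B_1,\ldots,B_k$ be independent $\{0,1\}$-valued random variables,
and put $N_i=\sum_{j\ne i}B_j$. There is a random integer $T$,
independent of $(B_1,\ldots,B_k)$, such that
$\Pr(N_i=T)\ge 1/(4\sqrt k)$ for every $i$.
\end{lemma}

\begin{proof}
Let $q_j=\E B_j$ and $m=q_1+\cdots+q_k-\frac12$. Adding the variance of
$N_i$ to the square of $\E N_i-m=\frac12-q_i$ gives
\[
\E\big[(N_i-m)^2\big]
=\sum_{j\ne i}q_j(1-q_j)+\big(\tfrac12-q_i\big)^2\le \frac k4 .
\]
Hence $\Pr(|N_i-m|\ge\sqrt k)\le\frac14$. Draw $T$ uniformly from the
set $J$ of integers in $(m-\sqrt k,\,m+\sqrt k)$. Since
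$1\le|J|\le 2\sqrt k+1\le3\sqrt k$, we have
\[
\Pr(N_i=T)=\frac{\Pr(N_i\in J)}{|J|}\ge\frac{3/4}{3\sqrt k}
=\frac1{4\sqrt k}. \qedhere
\]
\end{proof}

\subsection{Public projects}

The next bound holds for all value distributions.

\begin{proposition}\label{prop:ref}
Every non-empty $S\in\feas$ satisfies $\Rev\ge\rho(S)/(4\sqrt{|S|})$.
\end{proposition}

\begin{proof}
Fix prices $p_i\ge0$ for $i\in S$. Call $i\in S$ a \emph{supporter} if
$b_i>p_i$, and let $N_i$ be the number of supporters other than $i$.
Draw $T$, independently of the bids, from the distribution that
Lemma~\ref{lem:quota} provides for the variables $\ind{v_i>p_i}$,
$i\in S$. The mechanism is as follows.
\begin{quote}
Serve $S$ if there are more than $T$ supporters, and otherwise serve
nobody. Charge $p_i$ to each supporter $i$ with $N_i=T$, and charge
nothing to anyone else.
\end{quote}
If $N_i>T$, agent $i$ is served for free whatever she bids. If $N_i<T$,
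she is not served and pays nothing whatever she bids. If $N_i=T$, she
faces the take-it-or-leave-it price $p_i$. So the mechanism is truthful.
As $v_i$ is independent of $(N_i,T)$, its revenue is
\[
\sum_{i\in S}p_i\Pr(v_i>p_i)\Pr(N_i=T)
\;\ge\;\frac1{4\sqrt{|S|}}\sum_{i\in S}p_i\Pr(v_i>p_i).
\]
Now take the supremum over the prices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By $c$-boundedness and Proposition~\ref{prop:ref} with $S=[n]$,
\[
\Wel=\sum_i\E v_i\le c\,\rho([n])\le 4c\sqrt n\cdot\Rev. \qedhere
\]
\end{proof}

\begin{remark*}
The constant $4$ in part~(a) cannot be lowered below $1$ for any $n$.
Values uniform on $\{0,1\}$ are $1$-bounded and give $\Wel=n/2$. For
these values, \citet[Lemma~4.5]{GNR} show that
$\Rev=\frac12\E|\epsilon_1+\cdots+\epsilon_n|$ with independent uniform
signs $\epsilon_i$, and this is at most $\sqrt n/2$.
\end{remark*}

\subsection{Strongly $c$-bounded distributions}
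\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Almost surely $v_i\le c\rho_i$ for all $i$. Applying
Proposition~\ref{prop:ref} to each non-empty feasible set gives
\[
\Wel=\E\Big[\max_{S\in\feas}v(S)\Big]\le c\max_{S\in\feas}\rho(S)
\le 4c\sqrt n\cdot\Rev. \qedhere
\]
\end{proof}

\section{Downward-closed environments}
\label{sec:dc}

For Theorem~\ref{thm:dc} we again compute revenue directly from prices.
Agents who belong to no feasible set can be discarded. If a remaining
agent has $\rho_i=\infty$, then $\Rev=\infty$ by
Proposition~\ref{prop:ref}. So we assume that each $\rho_i$, and hence
each $\E v_i$, is finite. The continuous function $p\Pr(v_i>p)$ then
vanishes at $0$ and at infinity, and so attains its positive maximum
$\rho_i$ at a \emph{monopoly price} $r_i>0$.

\subsection{An inequality for a single buyer}

\begin{lemma}\label{lem:single}
Let $X$ be hyper-regular and $c$-bounded, with tail $G$ and monopoly
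price $r$. If $t\ge0$ and $p=\max\{t,r\}$, then
$\E[X\ind{X>t}]\le c\,p\,G(p)$.
\end{lemma}

\begin{proof}
If $t\le r$, the left side is at most $\E X\le c\,rG(r)$. If $G(t)=0$,
the left side is zero. So let $t>r$ and $G(t)>0$. For every $u\ge1$,
\begin{equation}\label{eq:tails}
\frac{G(ut)}{G(t)}\le\frac{G(ur)}{G(r)}.
\end{equation}
This is clear when $G(ut)=0$. Otherwise it follows from~\eqref{eq:igfr}
and the identity
$G(ux)/G(x)=\exp\big(-\int_1^u sx\,h(sx)\,\frac{ds}{s}\big)$, applied at
$x=t$ and $x=r$. Since
$\E[X\ind{X>x}]=xG(x)+x\int_1^\infty G(ux)\,du$ for $x>0$,
integrating~\eqref{eq:tails} over $u\ge1$ and adding $1$ yields
\[
\frac{\E[X\ind{X>t}]}{t\,G(t)}\le\frac{\E[X\ind{X>r}]}{r\,G(r)}
\le\frac{\E X}{\rho(X)}\le c. \qedhere
\]
\end{proof}

\subsection{A bound for VCG with lazy reserves}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Given the bids, define
\[
t_i=\max_{S\in\feas,\ i\notin S}b(S)
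\;-\max_{S\in\feas,\ i\in S}b(S\setminus\{i\}).
\]
This number does not depend on $b_i$, and it is non-negative because
$\feas$ is downward-closed. Agent $i$ belongs to every feasible set of
maximum total bid if $b_i>t_i$, and to none if $b_i<t_i$.

Put $p_i=\max\{t_i,r_i\}$, and serve agent $i$ at price $p_i$ exactly
when $b_i>p_i$. The agents served form a subset of a feasible set, so
this is a feasible and truthful mechanism. Under truthful bidding $v_i$
is independent of $t_i$, and $\Pr(v_i=t_i)=0$ because $v_i$ has a
density. Conditioning on $t_i$ and applying Lemma~\ref{lem:single}, we
obtain
\[
\Wel=\sum_i\E[v_i\ind{v_i>t_i}]
\le c\sum_i\E[p_i\ind{v_i>p_i}].
\]
The last sum is the revenue of the mechanism, so it is at most $\Rev$.
\end{proof}

\end{document}
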